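# SPECTRAL SYNTHESIS AND HAUSDORFF IDEAL SPACES FOR GROUP ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract** Let $G$ be a locally compact group which is virtually nilpotent modulo a compact normal subgroup. Feinstein, Kaniuth and Somerset proved that compactness of $G$ is equivalent to spectral synthesis for $L^1(G)$, and to the Hausdorffness of either of the topologies $\tau_\infty$ and $\tau_r$ on its ideal space. This equivalence is extended to a class containing all almost connected groups, all [FC]$^-$-groups, all compactly generated groups of polynomial growth, and all hermitian Lie groups and hermitian [IN]-groups. The [FC]$^-$ case settles a problem left open by those authors. It is also shown that Hausdorffness of $\tau_r$ does not imply spectral synthesis for group algebras in general. The counterexample is a Lie group whose group algebra has exactly seven closed ideals.

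**2020 Maths Subject Classification** 43A45, 46H10, 43A20, 22D15

## 1. Introduction

Malliavin's theorem [16] says that the group algebra of a locally compact abelian group has spectral synthesis only when the group is compact. For non-abelian groups one may ask how far this remains true, and how far it is reflected in the topology of the space $Id(L^1(G))$ of closed two-sided ideals.

The ideal space of a Banach algebra carries two compact topologies, Beckhoff's $\tau_\infty$ [1] and Somerset's $\tau_r$ [21]. The second is Hausdorff more often than the first. For example, it is Hausdorff for $C^1[0,1]$, where point derivations destroy spectral synthesis [5]. Thus a set of non-synthesis is not in itself enough to show that $\tau_r$ is non-Hausdorff.

Feinstein, Kaniuth and Somerset [4; Theorem 3.7] considered groups $G$ having a compact normal subgroup with virtually nilpotent quotient. They showed that for these groups spectral synthesis, the Hausdorffness of $\tau_\infty$, and that of $\tau_r$ are each equivalent to the compactness of $G$. Some hypothesis is needed, since Fell's group ${\bf Q}_p\rtimes{\bf Z}_p^\times$ has all three properties [4; Example 3.1]. They left open whether spectral synthesis forces an [FC]$^-$-group to be compact. They also raised the question whether $\tau_r$ can be Hausdorff in the absence of synthesis, and their one example of this, $C^1[0,1]$, is not a group algebra.

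Failures of synthesis are known for various other groups. Schwartz's sphere [19] gives one for the motion groups in dimension at least three. Non-compact connected semisimple Lie groups lack even the Wiener property [14; Appendix], and Carter and White [2] have recently proved the same for many totally disconnected groups. These results do not concern $\tau_r$, and we know of no previous extension of [4; Theorem 3.7].

Our main result, Theorem 4.3, removes every hypothesis on the identity component $G_0$, and allows $G/G_0$, modulo a compact normal subgroup, to be either virtually nilpotent or discrete and FC-hypercentral. In Section 2 we isolate a configuration of ideals, called a gap, which rules out both spectral synthesis and the Hausdorffness of $\tau_r$, and we obtain gaps from two kinds of normal subgroup. Section 3 treats motion groups, which need the most work. In Section 4 we deal with semisimple groups and prove the main theorem. In Section 5 we construct a group for which $\tau_r$ is Hausdorff although spectral synthesis fails.

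We recall the definitions. Let $A$ be a Banach algebra. For $k\in{\bf N}$, give the set of algebra seminorms $\rho\le k\Vert\cdot\Vert$ the topology of pointwise convergence, and let $\tau_k$ be the quotient topology on $Id(A)$ under $\rho\mapsto\ker\rho$. Then $\tau_\infty=\bigcap_k\tau_k$.

A net $(I_i)$ in $Id(A)$ has the *normality property* with respect to $J\in Id(A)$ if $\liminf\Vert x+I_i\Vert=0$ implies $x\in J$. A set of ideals is $\tau_n$-closed if it contains $J$ whenever it contains such a net. In particular such a net converges to $J$ in $\tau_n$. The topology $\tau_u$ is generated by the sets $\{I:\Vert x+I\Vert<c\}$, and $\tau_r$ is the join of $\tau_n$ and $\tau_u$. We shall use the following results of Somerset [21; 2.12, 3.1.1].

**Lemma 1.1** *The topology $\tau_r$ is Hausdorff if and only if every $\tau_n$-convergent net has the normality property with respect to each of its limits. The topology $\tau_\infty$ is Hausdorff if and only if it coincides with $\tau_r$.*

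Spectral synthesis is understood as in [4], [6]. It means that the space of semisimple prime ideals is locally compact, that hull-kernel convergent nets of primitive ideals have the normality property with respect to their limits, and that every proper closed ideal is semisimple. The last condition makes every closed ideal $J$ *semiprime*: if $aAa\subseteq J$ then $a\in J$.

## 2. Gaps and normal subgroups

In this section we define gaps, show how they pass from one algebra to another, and construct the first examples.

**Definition** A *gap* in a Banach algebra $A$ is a pair $(a,J)$, with $a\in A$ and $J\in Id(A)$, such that:

(G1) $a\notin J$ and $aAa\subseteq J$;

(G2) for every $\epsilon>0$ there is a sequence $(I_n)$ in $Id(A)$ which has the normality property with respect to $J$ and satisfies $\Vert a+I_n\Vert\le\epsilon$ for all $n$.

**Lemma 2.1** *If $A$ has a gap then some closed ideal of $A$ is not semiprime, and $\tau_r$ is not Hausdorff on $Id(A)$.*

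**Proof.** The first assertion is (G1). Each sequence in (G2) converges to $J$ in $\tau_n$. Hence every $\tau_n$-neighbourhood of $J$ contains, for every $\epsilon$, an ideal $I$ with $\Vert a+I\Vert\le\epsilon$. This gives a net converging to $J$ along which $\Vert a+I\Vert\to0$. Since $a\notin J$, Lemma 1.1 applies. Q.E.D.

A gap in a quotient of $A$ clearly pulls back to $A$. In particular $L^1(G)$ has a gap if some $L^1(G/N)$ has one.

**Lemma 2.2** *Let $B$ be a closed subalgebra of $A$, and suppose that $B$ has a gap. Then $A$ has a gap in each of the following cases:*

*(a) $A$ is unital, $B$ is central and contains $1$, and there is a bounded $B$-linear projection $P:A\to B$;*

*(b) $A=L^1(G)$ and $B$ consists of the functions bi-invariant under a compact subgroup $K$.*

**Proof.** In case (b) put $Px=m_K*x*m_K$, where $m_K$ is normalized Haar measure on $K$. Let $A^1$ be the unitization of $A$. For $I\in Id(B)$ set
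$$\widetilde I=\{x\in A:P(A^1xA^1)\subseteq I\}.$$
In both cases this is a closed ideal containing $I$, so $\Vert a+\widetilde I\Vert\le\Vert a+I\Vert$ for $a\in B$. Also
$$\Vert P(yxz)+I\Vert\le\Vert P\Vert\,\Vert y\Vert\,\Vert z\Vert\,\Vert x+\widetilde I\Vert\qquad(y,z\in A^1),$$
so $I\mapsto\widetilde I$ preserves the normality property. If $(a,J)$ is a gap in $B$ then $a\notin\widetilde J$. The set $aAa$ equals $a^2A$ in case (a) and $aBa$ in case (b), so it lies in $\widetilde J$. Thus $(a,\widetilde J)$ is a gap. Q.E.D.

**Lemma 2.3** *Let $N$ be a closed abelian normal subgroup of a locally compact group $G$, whose Haar measure is invariant under conjugation by $G$. Suppose that $L^1(N)$ has a gap $(a,J)$ in which $a$, $J$ and the ideals in (G2) are $G$-invariant. Then $L^1(G)$ has a gap.*

**Proof.** For $f\in L^1(G)$ write $f_x(y)=f(xy)$ $(y\in N)$. For a $G$-invariant $I\in Id(L^1(N))$ put
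$$p_I(f)=\int_{G/N}\Vert f_x+I\Vert\,d\dot x,\qquad \widetilde I=\ker p_I.$$
Weil's formula gives $p_I\le\Vert\cdot\Vert_1$. The space $\widetilde I$ is invariant under left and right translations, so it is a closed ideal, and $p_I(f)\le\Vert f+\widetilde I\Vert$. By Fatou's lemma, if a sequence $(I_n)$ has the normality property with respect to $J$, then $(\widetilde I_n)$ has it with respect to $\widetilde J$.

Regard $L^1(N)$ as a subalgebra of $M(G)$. Then $a$ is central, and $(g*b)_x=g_x*b$ for $g\in L^1(G)$ and $b\in L^1(N)$. Hence $\Vert g*a+\widetilde I\Vert\le\Vert g\Vert\,\Vert a+I\Vert$. Since $L^1(N)$ has an approximate identity, $a*a\in J$, and there is $g\in C_c(G)$ with $g|_N*a\notin J$. The continuity of $x\mapsto g_x$ gives $g*a\notin\widetilde J$. It follows that $(g*a,\widetilde J)$ is a gap. Q.E.D.

In a commutative algebra $A$ we shall obtain gaps from functionals. For $T\in A^*$ write $(xT)(y)=T(xy)$ and $J_T=\{x:xT=0\}$. If $aT\ne0$ and $a^2T=0$ then $(a,J_T)$ satisfies (G1).

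Say that a sequence $(I_n)$ *reaches* $T$ if $T(x)=0$ whenever $\liminf\Vert x+I_n\Vert=0$. In that case it has the normality property with respect to $J_T$. The functionals reached by $(I_n)$ form a closed subspace, which contains the limit of every weak$^*$-convergent sequence $T_n\in I_n^\perp$.

The integral in the next proof is the one introduced by Malliavin [16].

**Proposition 2.4** *Let $G$ be a discrete group containing the restricted direct product $N$ of an infinite sequence $(N_n)$ of non-trivial finite normal subgroups of $G$. Then $\ell^1(G)$ has a gap.*

**Proof.** Let $e_n$ and $u_n$ be the uniform probability measures on $N_n$ and on $N_n\setminus\{1\}$. Let $B$ be the closed unital algebra generated by the central idempotents $e_n$. For finite $F\subseteq{\bf N}$ put $u_F=\prod_{n\in F}u_n$. The supports of the $u_F$ partition $N$, so $B$ is isometrically an $\ell^1$-space with basis $(u_F)$.

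Define $P\delta_x=u_F$ for $x\in{\rm supp}\,u_F$, and $P\delta_x=0$ for $x\notin N$. This is a contractive projection onto $B$ which commutes with multiplication by each $e_n$. By Lemma 2.2 it suffices to find a gap in $B$.

Represent $B$ on $\{0,1\}^{\bf N}$, with $e_n$ as the $n$th coordinate. Then $u_n$ takes the values $1$ and $-\theta_n$, where $\theta_n=(|N_n|-1)^{-1}\le1$. A measure $m$ acts on $B$ with norm $\sup_F|\int u_F\,dm|$. Set
$$f=\sum_{n\ge1}n^{-2}e_{2n-1}.$$
For $y\in\{0,1\}^{\bf N}$, let $\mu_y$ be the product of the uniform measure in the odd coordinates and $\delta_y$ in the even ones.

For real $t$, the integral $\int u_Fe^{itf}d\mu_y$ is a product of factors of modulus at most $1$. Coordinate $2n-1$ contributes either $(e^{it/n^2}+1)/2$ or $(e^{it/n^2}-\theta_{2n-1})/2$. Both have modulus at most $\cos(\pi/8)$ when $\pi/4\le|t|/n^2\le\pi/2$. Hence there are $C,c>0$ such that
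$$\Vert e^{itf}\mu_y\Vert_{B^*}\le Ce^{-c\sqrt{|t|}}$$
for all $t$ and $y$. The functionals
$$S_{x,y}=\int_{\bf R}e^{it(f-x)}\mu_y\,dt\qquad(x\in{\bf R})$$
are therefore uniformly bounded, norm-differentiable in $x$, and weak$^*$-continuous in $y$. Integrating the $t$-derivative of the integrand gives $(f-x)S_{x,y}=0$.

The function $x\mapsto S_{x,0}(1)$ is the Fourier transform of a non-zero integrable function, so it is non-zero at some $x_0$. Put $a=f-x_0$, and let $T$ be the derivative of $S_{x,0}$ at $x_0$. Then $aT=S_{x_0,0}\ne0$ and $a^2T=0$.

Given $\epsilon>0$, let $I_j$ be the closed ideal generated by $a-b_j$, where
$$b_j=\epsilon\sum_{k\ge1}2^{-k}e_{2(j+k)}.$$
Then $\Vert a+I_j\Vert\le\epsilon$. For $x\in[x_0,x_0+\epsilon]$, let $y_j$ consist of $j$ zeros followed by the binary digits of $(x-x_0)/\epsilon$. Then $S_{x,y_j}\in I_j^\perp$, and $S_{x,y_j}\to S_{x,0}$ weak$^*$. So $(I_j)$ reaches all these $S_{x,0}$, and hence reaches $T$. Thus $(a,J_T)$ is a gap. Q.E.D.

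The next result contains [4; Theorem 3.6], where $N$ itself has finite index. Let $\Delta=({\bf Z}/2)^{\bf N}$ and $V(\Delta)=C(\Delta)\widehat\otimes C(\Delta)$. We use Varopoulos's theorem that every non-discrete locally compact abelian group contains a compact set $E$ whose restriction algebra $A(E)$ is isomorphic to $V(\Delta)$; see [23] or [8; Chapter 11]. By translating $E$ and passing to a small clopen rectangle, it can be placed in any non-empty open set.

**Proposition 2.5** *Let $G$ be a locally compact group with a non-compact closed abelian normal subgroup $N$ whose centralizer has finite index. Then $L^1(G)$ has a gap.*

**Proof.** The Fourier algebra $A(\Delta)=\ell^1(\bigoplus{\bf Z}/2)$ has a gap by Proposition 2.4. The standard isometric embedding $f\mapsto f(x+y)$ of $A(\Delta)$ in $V(\Delta)$ admits the contractive $A(\Delta)$-linear projection $F\mapsto\int F(x+z,y-z)\,dz$. So $V(\Delta)$ has a gap by Lemma 2.2.

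The group $G$ acts on $\Gamma=\widehat N$ through a finite group $\Theta$. Choose a point whose stabilizer $\Theta_0$ has least order, and an open neighbourhood $U$ of it with $\theta U\cap U=\emptyset$ for $\theta\notin\Theta_0$. By minimality $\Theta_0$ fixes $U$ pointwise. Take $E\subseteq U$ with $A(E)\cong V(\Delta)$. Then $A(\Gamma)$ has a gap $(a,J)$ all of whose ideals contain the kernel $k(E)$.

Choose $u\in A(\Gamma)$ supported in $U$ and equal to $1$ on $E$. For $x\in A(\Gamma)$ and a closed ideal $I\supseteq k(E)$ set
$$x'=\sum_{\theta\in\Theta/\Theta_0}\theta(ux),\qquad I'=\bigcap_{\theta\in\Theta}\theta I.$$
Then $x'$ is invariant and $x'-x\in k(E)$. Thus $x\in I$ implies $x'\in I'$, and so $\Vert a'+I'\Vert\le|\Theta|\,\Vert u\Vert\,\Vert a+I\Vert$. Since $\Vert\theta x+I\Vert\le\Vert x+I'\Vert$ for every $\theta$, the map $I\mapsto I'$ preserves the normality property. Finally $a'\notin J$, and the invariant set $a'A(\Gamma)a'$ lies in $J$, hence in $J'$. So $(a',J')$ is a gap to which Lemma 2.3 applies. Q.E.D.

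## 3. Motion groups

In this section we construct a rotation-invariant gap in $L^1({\bf R}^n)$. Away from the origin, the radial Fourier transforms form a Beurling algebra of exponent $(n-1)/2$, by a theorem of Gatesoupe [7]. The Helson sets used in [4] are not available in such an algebra, since its unit ball is equicontinuous. We therefore build the gap on a totally disconnected group and transfer it to the line.

Write $e(x)=e^{2\pi ix}$ and fix $\alpha>0$. Let $B_\alpha$ be the Banach algebra of functions $u(r)=\int e(r\xi)\,d\lambda(\xi)$ on ${\bf R}$, where $\lambda$ is a measure with
$$\Vert u\Vert=\int(1+|\xi|)^\alpha\,d|\lambda|(\xi)<\infty.$$
Finite measures on ${\bf R}$ act on $B_\alpha$ by integration.

Fix an integer $M>\max(1,\alpha)$. For a prime $p>4M$ set
$$Q=p^2,\qquad W=Q^{7\alpha},\qquad D={\bf F}_p^{\bf N}.$$
The *level* $\ell(\chi)$ of a character $\chi$ of $D$ is the least $j\ge0$ such that $\chi$ depends only on the first $7j$ coordinates. For a measure $m$ on $D$ put
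$$\Vert m\Vert_W=\sup_\chi W^{-\ell(\chi)}\Big|\int\chi\,dm\Big|.$$
Constants $C$ may depend on $\alpha$, $M$ and $p$. The lattice smoothing in the next lemma goes back to Herz [11].

**Lemma 3.1** *There are a constant $K\ge1$ independent of $p$, functions $u_\chi\in B_\alpha$ $(\chi\in\widehat D)$, and a linear contraction $\Lambda:M(D)\to M[1,2]$ such that:*

*(a) $u_\chi\Lambda m=\Lambda(\chi m)$;*

*(b) $\Vert u_\chi\Vert\le CK^kW^{\ell(\chi)}$ if $\chi$ depends on $k$ coordinates;*

*(c) $\Vert\Lambda m\Vert_{B_\alpha^*}\le C\Vert m\Vert_W$;*

*(d) if $\Vert m_j\Vert_W$ is bounded and $\int\chi\,dm_j\to0$ for each $\chi$, then $\Lambda m_j\to0$ weak$^*$ in $B_\alpha^*$.*

**Proof.** Let $\beta$ be the $M$-fold convolution power of $1_{[0,1]}$, and let $b(\theta)=\int\beta(r)e(\theta r)\,dr$. Then $|b(\theta)|=|\sin(\pi\theta)/\pi\theta|^M$, and
$$\sum_{l\in{\bf Z}}|b(\theta-l)|\le1,\qquad\sum_{l\ne0}|b(\theta-l)|\le C|\theta|^M,\qquad|b(\theta)-1|\le C|\theta|.\tag{1}$$
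For $x\in{\bf R}/{\bf Z}$ let $\lambda_x=\sum_{r\in x+{\bf Z}}\beta(r)\delta_r$. Poisson summation gives
$$\phi_\theta(x):=\int e(\theta r)\,d\lambda_x(r)=\sum_lb(\theta-l)e(lx).$$
Taking $\theta=0$ shows that $\lambda_x$ is a probability measure on $[0,M]$. For $d\in D$ let $\nu_d$ be the distribution of $1+\sum_{n\ge1}Q^{-n}X_n$, where the $X_n$ are independent with distributions $\lambda_{d_n/p}$. Define $\Lambda m=\int\nu_d\,dm(d)$.

By (1), the product in
$$\int e(\xi r)\,d\nu_d(r)=e(\xi)\prod_{n\ge1}\phi_{\xi Q^{-n}}(d_n/p)=\sum_\chi c_\chi(\xi)\chi(d)$$
converges in $A(D)$ and has norm at most $1$. Moreover, the sum of $|c_\chi(\xi)|$ over the characters which involve the $n$th coordinate is at most $C|\xi Q^{-n}|^M$. Group the characters according to the last coordinate they involve. Since $M>\alpha$, we obtain
$$\sum_\chi|c_\chi(\xi)|W^{\ell(\chi)}\le1+C\sum_{n\ge1}Q^{\alpha n}\min(1,|\xi Q^{-n}|^M)\le C(1+|\xi|)^\alpha.$$
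This proves (c), and (d) follows by dominated convergence.

Now fix a smooth function $\omega$ supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. For $k\in{\bf F}_p$ define the $1$-periodic function
$$h_k(x)=\sum_{c\in{\bf Z}}e(kc/p)\,\omega(px-c).$$
Its $l$th Fourier coefficient is $\widehat\omega(l/p)$ if $l\equiv k\pmod p$, and is zero otherwise. Hence $\sum_l(1+|l|/p)^\alpha|\widehat h_k(l)|\le K$, with $K\geq 1$ independent of $k$ and $p$. For $\chi(d)=e(\sum k_nd_n/p)$ put
$$u_\chi(r)=\prod_{k_n\ne0}h_{k_n}(Q^nr).$$
The inequality $1+|\sum_{n\le N}l_nQ^n|\le pQ^N\prod_n(1+|l_n|/p)$ gives (b). If $r\in{\rm supp}\,\nu_d$ then $Q^nr\in d_n/p+[0,M/(Q-1)]$ modulo $1$. Since $M/(Q-1)\le1/(4p)$, it follows that $u_\chi(r)=\chi(d)$. This proves (a). Q.E.D.

**Lemma 3.2** *There are $a\in B_\alpha$ and $T\in B_\alpha^*$, with $T(a)=1$ and $a^2T=0$, having the following property. For each $\epsilon>0$ there are functions $b_j\in B_\alpha$ and measures $T_j$ on $[1,2]$ such that*
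$$\Vert b_j\Vert\le\epsilon,\qquad(a-b_j)T_j=0,\qquad T_j\to T\ \text{ weak}^*.$$

**Proof.** Take $p$ so large that $K^7\le p^{1/8}$, $p^{3/8}>2$ and $pW<2^p$. Choose an integer $s$ with
$$p^{5/8}W<2^s<pW.\tag{2}$$
Then $s<p$. Let $R={\bf F}_p[[t]]$. Identify $D$ with $R^7$, writing its points as $(x_1,y_1,x_2,y_2,x_3,y_3,v)$, so that the seven coefficients of $t^{j-1}$ occupy positions $7j-6,\ldots,7j$ in that order.

List the monomials $ct^{j-1}$ $(1\le c\le s,\ j\ge1)$ as $z_0,z_1,\ldots$ in order of increasing degree. Thus $z_n$ has degree $j(n)-1$, where $j(n)=\lfloor n/s\rfloor+1$. Put $z_\infty=0$ and $2^{-\infty}=0$. For $0\le n\le\infty$, let $\sigma_n$ be the image on $R^2$ of the Haar probability measure of $R$ under $x\mapsto(x,x^2+z_n)$.

*The function $a$.* For finite $n$ let $g_n$ be the indicator function of
$$\{(x,y):y-x^2\equiv z_n\pmod{t^{j(n)}}\}.$$
It equals $1$ on ${\rm supp}\,\sigma_n$ and $0$ on ${\rm supp}\,\sigma_k$ for $k\ne n$. It is lifted from the indicator of $p^{j(n)}$ points in a group of order $p^{2j(n)}$. By the Cauchy–Schwarz inequality and Plancherel's theorem, its Fourier algebra norm is at most $p^{j(n)/2}$. Set
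$$g=\sum_{n\ge0}2^{-n}g_n,\qquad f=g(x_1,y_1)-g(x_2,y_2)-g(x_3,y_3).$$
Writing $f=\sum c_\chi\chi$, we have by (2)
$$\sum_\chi|c_\chi|(K^7W)^{\ell(\chi)}\le3\sum_n2^{-n}(p^{5/8}W)^{j(n)}<\infty.$$
So $a=\sum c_\chi u_\chi$ belongs to $B_\alpha$, and $a\Lambda m=\Lambda(fm)$ for every $m$.

*The functional $T$.* Let $\chi',\chi''$ be characters of $R$, and let $l\geq 0$ be least with $\chi''(t^lR)=1$. Since $p$ is odd,
$$\Big|\int\chi'(x)\chi''(x^2)\,dx\Big|^2=\iint\chi'(h)\chi''(h^2+2hx)\,dx\,dh\le p^{-l}.$$
Put $\kappa_n=\sigma_n-\sigma_\infty$. The integral of $\chi'\otimes\chi''$ against $\kappa_n$ is $\chi''(z_n)-1$ times its integral against $\sigma_\infty$. It therefore vanishes when $l<j(n)$, and always has modulus at most $2p^{-j(n)/2}$.

Write $[k,l,m]=\sigma_k\otimes\sigma_l\otimes\sigma_m\otimes\delta_0$. On the support of this measure $f=2^{-k}-2^{-l}-2^{-m}$. For $n\ge1$, the function $f$ thus vanishes on the support of
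$$\pi_n=[n-1,n,n]-[n,n,\infty]-[n,\infty,n]+[\infty,\infty,\infty].$$
Let $\gamma_n=[n,\infty,\infty]-[\infty,\infty,\infty]$. Substituting $\sigma_k=\sigma_\infty+\kappa_k$ and expanding gives
$$\pi_n=\gamma_{n-1}-2\gamma_n+\rho_n.$$
Here $\rho_n$ is a signed sum of six tensor products, each with at least two factors from $\{\kappa_{n-1},\kappa_n\}$. The preceding estimate gives $\Vert\rho_n\Vert_W\le C(pW)^{-n/s}$. Define
$$m_n=2^n\gamma_n+\sum_{k=1}^n2^{k-1}\pi_k=\gamma_0+\sum_{k=1}^n2^{k-1}\rho_k.$$
The second expression, with (2) and Lemma 3.1(c), shows that $\Lambda m_n$ converges in norm to some $T\in B_\alpha^*$. The first expression shows that
$$m_n-2^n[n,\infty,\infty]\quad\text{is carried by }\{f=0,\ v=0\}.\tag{3}$$
Hence $fm_n=[n,\infty,\infty]$ and $f^2m_n=2^{-n}[n,\infty,\infty]$. It follows that $T(a)=1$ and $a^2T=0$.

*The approximants.* Let $\epsilon>0$. For large $j$ choose $n=n(j)\ge1$ with $\epsilon/2<2^{-n}W^j\le\epsilon$. Move the exceptional part of $m_n$ in the seventh variable, by setting
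$$m_j'=m_n+2^n\sigma_n\otimes\sigma_\infty\otimes\sigma_\infty\otimes(\delta_{t^{j-1}}-\delta_0).$$
The added term annihilates the characters of level less than $j$, and so
$$\Vert m_j'-m_n\Vert_W\le2^{n+1}W^{-j}<4/\epsilon.$$
By Lemma 3.1(d), $T_j=\Lambda m_j'$ converges weak$^*$ to $T$. Let $\chi_j(d)=e(d_{7j}/p)$ and
$$b_j=2^{-n}\,\frac{1-u_{\chi_j}}{1-e(1/p)}.$$
The function $2^{-n}(1-\chi_j)/(1-e(1/p))$ is $0$ where $v=0$ and is $2^{-n}$ where $v=t^{j-1}$. By (3) it agrees with $f$ on ${\rm supp}\,m_j'$, so $(a-b_j)T_j=0$. Since $\chi_j$ depends on just one coordinate, Lemma 3.1(b) gives $\Vert b_j\Vert\le C2^{-n}W^j\le C\epsilon$. It remains only to replace $\epsilon$ by $\epsilon/C$. Q.E.D.

**Proposition 3.3** *Let $G$ be a locally compact group with a closed normal subgroup ${\bf R}^n$ $(n\ge1)$ on which $G$ acts by orthogonal transformations. Then $L^1(G)$ has a gap.*

**Proof.** Proposition 2.5 covers $n=1$, so let $n\ge2$ and $\alpha=(n-1)/2$. Fix $\eta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. For $f\in L^1({\bf R}^n)$ and $u\in B_\alpha$ define
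$${\cal R}f(r)=\eta(r)\int_{S^{n-1}}\widehat f(r\zeta)\,d\zeta,\qquad({\cal E}u)^\wedge(\xi)=(\eta u)(|\xi|),$$
where $d\zeta$ is normalized surface measure.

We include the short proof that ${\cal R}:L^1({\bf R}^n)\to B_\alpha$ and ${\cal E}:B_\alpha\to L^1({\bf R}^n)$ are bounded; compare [7]. The function $\psi(s)=\int e(s\zeta_1)\,d\zeta$ $(s\ge0)$ has the form $\sum_\pm e(\pm s)c_\pm(s)$, with $|c_\pm^{(k)}(s)|\le C_k(1+s)^{-\alpha-k}$ [20; §1.2]. Integration by parts shows that the Fourier transforms in $r$ of $\eta(r)\psi(rs)$ and of $\eta(r)r^{n-1}\psi(rs)$ are bounded by a constant multiple of
$$k(s,\xi)=(1+s)^{-\alpha}\big(1+\big||\xi|-s\big|\big)^{-\alpha-2}.$$
Now ${\cal R}f(r)=\int f(x)\eta(r)\psi(r|x|)\,dx$, and ${\cal E}u(x)$ is a constant multiple of $\int u(r)\eta(r)r^{n-1}\psi(r|x|)\,dr$. The two bounds follow from
$$\int_{\bf R}k(s,\xi)(1+|\xi|)^\alpha d\xi\le C,\qquad\int_0^\infty k(s,\xi)s^{2\alpha}ds\le C(1+|\xi|)^\alpha.$$

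For $S\in B_\alpha^*$ with $\eta S=S$, put $S^\sharp=S\circ{\cal R}$. Then
$$({\cal E}u)S^\sharp=(uS)^\sharp,\qquad S^\sharp({\cal E}u)=S(u).$$
This applies to the functionals of Lemma 3.2 and their multiples. Hence $({\cal E}a)T^\sharp$ takes the value $1$ at ${\cal E}1$, while $({\cal E}a)^2T^\sharp=0$.

Let $I_j$ be the closed ideal generated by ${\cal E}(a-b_j)$. Then $\Vert{\cal E}a+I_j\Vert\le\Vert{\cal E}\Vert\epsilon$. Also $T_j^\sharp\in I_j^\perp$, so $(I_j)$ reaches $T^\sharp$. Thus $({\cal E}a,J_{T^\sharp})$ is a gap. All its ingredients are $O(n)$-invariant, and Lemma 2.3 completes the proof. Q.E.D.

## 4. Almost connected groups and [FC]$^-$-groups

In this section we treat semisimple groups and then assemble the main theorem. The first proof combines the use of finite Helson sets, as in [4] and [5], with the analyticity of spherical transforms.

**Proposition 4.1** *Let $\mathfrak g$ be a real semisimple Lie algebra and $G$ a non-compact open subgroup of ${\rm Aut}(\mathfrak g)$. Then $L^1(G)$ has a gap.*

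**Proof.** The identity component $G_0$ has finite index in $G$. Let $G_0=KAN$ be an Iwasawa decomposition, so that $K$ is compact and connected and $d=\dim\mathfrak n>0$. Give $\bigwedge^d\mathfrak g$ a $K$-invariant Euclidean norm, and let $v$ be a unit vector in $\bigwedge^d\mathfrak n$. Every automorphism of $\mathfrak g$ carries $\mathfrak n$ to a $K$-conjugate of itself, so $Gv\subseteq{\bf R}\cdot Kv$. It follows that the bi-$K$-invariant functions
$$\varphi_z(g)=\int_K\Vert gkv\Vert^{-z}\,dk$$
satisfy $\int_K\varphi_z(gkh)\,dk=\varphi_z(g)\varphi_z(h)$.

In the usual notation $\Vert gv\Vert=e^{2\rho(H(g))}$ on $G_0$, so $\varphi_1=1$ on $G_0$ [10; Chapter I, Lemma 5.19]. Hence $\varphi_1$ is bounded on $G$. Also $|\varphi_z|\le1+\varphi_1$ for $0\le{\rm Re}\,z\le1$. Thus each $z$ in this strip defines a character $f\mapsto\widehat f(z)=\int f\varphi_z$ of the algebra $B$ of bi-$K$-invariant integrable functions. Each $\widehat f$ is continuous on the strip and holomorphic inside it.

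The span $V$ of $Kv$ is $G$-invariant, and $A$ acts on it diagonalizably with positive eigenvalues. Choose $h\in A$ with largest eigenvalue $e^{2\pi}$ on $V$. Then $e^{-2\pi n}h^n$ converges on $V$ to a non-zero projection $P$. The real-analytic function $k\mapsto Pkv$ is not identically zero, so it is non-zero almost everywhere. For real $t$ we obtain
$$e(nt)\varphi_{it}(h^n)\longrightarrow\gamma(t):=\int_K\Vert Pkv\Vert^{-it}\,dk.$$
The function $\gamma$ is continuous and $\gamma(0)=1$.

Let $\delta>0$ be so small that $|\gamma|\ge1/2$ on $[0,\delta]$. Take a dense sequence $(t_j)$ in $[0,\delta]$ with $1,t_1,t_2,\ldots$ rationally independent. Kronecker's theorem gives
$$\Big\Vert\sum_{j\le n}c_j\varphi_{it_j}\Big\Vert_\infty\ge\frac12\sum_{j\le n}|c_j|\qquad(c_j\in{\bf C}).\tag{4}$$
Let $I_n=\{f\in B:\widehat f(it_j)=0\text{ for }j\le n\}$. By (4) and duality,
$$\Vert f+I_n\Vert\le2\sup_{0\le t\le\delta}|\widehat f(it)|.\tag{5}$$
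If $\liminf\Vert f+I_n\Vert=0$, then $\widehat f$ vanishes on the boundary segment $i[0,\delta]$, and hence identically.

By (4) some $\widehat f$ is non-constant. Choose $z_0$ inside the strip with $\widehat f{}'(z_0)\ne0$ and $\widehat f(z_0)\notin\{0,\widehat f(0)\}$. Put
$$a=f\,(f-\widehat f(0))\,(f-\widehat f(z_0)),\qquad J=\{g\in B:\widehat g(z_0)=\widehat g{}'(z_0)=0\}.$$
Then $\widehat a$ has a simple zero at $z_0$, which gives (G1). Since $\widehat a(0)=0$, taking $\delta$ small in (5) gives (G2). Now apply Lemma 2.2. Q.E.D.

Recall that a discrete group is *FC-hypercentral* if each of its non-trivial quotients has a finite conjugacy class other than $\{1\}$.

**Lemma 4.2** *An infinite FC-hypercentral group $G$ has a quotient satisfying the hypothesis of Proposition 2.4 or that of Proposition 2.5.*

**Proof.** Suppose that no quotient satisfies the hypothesis of Proposition 2.5. In a non-trivial quotient, let $M$ be the subgroup generated by a non-trivial finite conjugacy class. Its centralizer $C$ has finite index. The abelian normal subgroup $M\cap C$ is centralized by $C$, so it is finite, and hence so is $M$. Repeating this, we see that every infinite quotient of $G$ contains a strictly increasing sequence $(M_i)$ of finite normal subgroups.

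Let $R$ be the intersection of the normal subgroups of finite index in $G$. It centralizes every finite normal subgroup. If $R$ had finite index then, taking $(M_i)$ in $G$, the subgroup $R\cap\bigcup M_i$ would satisfy the hypothesis of Proposition 2.5. So $G/R$ is infinite and residually finite.

Now take $(M_i)$ in $G/R$. Given finite normal subgroups $N_1,\ldots,N_k$ of $G/R$, choose a normal subgroup $L$ of finite index meeting $N_1\cdots N_k$ trivially. For large $i$ the group $N_{k+1}=L\cap M_i$ is non-trivial. This produces the sequence required in Proposition 2.4. Q.E.D.

**Theorem 4.3** *Let $G$ be a locally compact group with identity component $G_0$. Suppose that the quotient of $G/G_0$ by some compact normal subgroup is either virtually nilpotent, or discrete and FC-hypercentral. Then the following are equivalent:*

*(i) $\tau_r$ is Hausdorff on $Id(L^1(G))$;*

*(ii) $\tau_\infty$ is Hausdorff on $Id(L^1(G))$;*

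*(iii) $\tau_r=\tau_\infty$ on $Id(L^1(G))$;*

*(iv) $G$ is compact;*

*(v) $L^1(G)$ has spectral synthesis;*

*(vi) every closed ideal of $L^1(G)$ is semiprime.*

**Proof.** Compact groups satisfy (ii) and (v) [4; Theorem 3.7]. Lemma 1.1 gives (ii)$\Leftrightarrow$(iii)$\Rightarrow$(i), and (v)$\Rightarrow$(vi) was noted in Section 1. By Lemma 2.1 it remains to find a gap in $L^1(G)$ when $G$ is non-compact. In doing so we may pass to quotients of $G$.

Suppose first that $G/G_0$ is non-compact. Then so is the quotient $L$ in the hypothesis. If $L$ is discrete and FC-hypercentral, Lemma 4.2 applies. Otherwise $L$ has a closed nilpotent normal subgroup $N$ of finite index. Some factor $Z_{i+1}/Z_i$ of the upper central series of $N$ is non-compact. It is a closed abelian normal subgroup of $L/Z_i$, centralized by $N/Z_i$, so Proposition 2.5 applies.

Suppose now that $G/G_0$ is compact. By the Gleason–Yamabe theorem, the quotient of $G$ by some compact normal subgroup is a Lie group with finitely many components. Replace $G$ by a non-compact Lie quotient of least dimension.

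If $G_0$ is semisimple, then the quotient ${\rm Ad}(G)$ is open in ${\rm Aut}(\mathfrak g)$. It is non-compact, since by Weyl's theorem compactness of ${\rm Ad}(G_0)$ would imply that of $G_0$. So Proposition 4.1 applies.

Otherwise $G$ has a non-trivial closed connected abelian normal subgroup $N$. By the minimality of the dimension, $G/N$ is compact and the maximal torus of $N$ is trivial. So $N\cong{\bf R}^n$, and $G$ acts on it through the compact group $G/N$, preserving some inner product. Proposition 3.3 applies. Q.E.D.

The hypothesis holds for every group covered by [4; Theorem 3.7]. Condition (vi) shows that (v) may equally be read in the traditional sense, that every closed ideal is an intersection of kernels of irreducible $*$-representations.

Recall that $G$ is an [FC]$^-$-group if its conjugacy classes are relatively compact, and an [IN]-group if it has a compact conjugation-invariant neighbourhood of the identity.

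**Corollary 4.4** *Conditions (i)–(vi) are equivalent in each of the following cases:*

*(a) $G$ is almost connected;*

*(b) $G$ is an [FC]$^-$-group;*

*(c) $G$ is compactly generated and has polynomial growth;*

*(d) $L^1(G)$ is hermitian, and $G$ is an [IN]-group or a Lie group with any number of components.*

**Proof.** Case (a) is immediate. In the other cases $G/G_0$ has a compact open normal subgroup. For Lie groups this is trivial, and for [FC]$^-$-groups and [IN]-groups it is part of the standard structure theory [18]. In case (c) it follows from Losert's theorem that a compactly generated group of polynomial growth is a Lie group modulo a compact normal subgroup [15].

Let $L$ be the resulting discrete quotient. In case (b) its conjugacy classes are finite, so it is FC-hypercentral. In case (c) it is virtually nilpotent by Gromov's theorem [9]. In case (d) the algebra $\ell^1(L)$ is hermitian, and Omland [17] has shown that this forces $L$ to be FC-hypercentral. Q.E.D.

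Case (b) answers the question recorded at the end of [4; §2].

## 5. A group algebra with seven closed ideals

Fell's group separates (iv) from the other conditions of Theorem 4.3, but leaves open the possibility that (i), (ii) and (v) are equivalent for all locally compact groups. In this section we show that they are not.

Let $k$ be the field of real algebraic numbers. Let $S=SL_5({\bf R})$, and let $H=SL_5(k)$ with the discrete topology. Then $H$ is countable, simple, and dense in $S$. Every element of $k$ is a fifth power, so conjugation by an element of $GL_5(k)$ is an inner automorphism of $H$. The group $S$ acts faithfully and irreducibly on $V=\bigwedge^2{\bf R}^5$, the space of skew-symmetric $5\times5$ matrices. Our example is
$$G=V\rtimes H.$$

We work with annihilators of closed ideals, that is, with weak$^*$-closed subspaces of $L^\infty$ invariant under left and right translations. Such a subspace contains the average of any bounded family of its elements with respect to a mean. All averages below are taken with invariant means on soluble groups.

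**Lemma 5.1** *The only weak$^*$-closed bi-invariant subspaces of $\ell^\infty(H)$ are $0$, ${\bf C}1$ and $\ell^\infty(H)$.*

**Proof.** Let $X=I^\perp$ contain a non-constant function. We first find a non-zero element of $X$ whose support is not Zariski dense.

Call a unitary character $\psi$ of a subgroup $L$ *admissible* if $|\psi(f)|\le\Vert f+I\Vert$ for all $f\in\ell^1(L)$. By the Hahn–Banach theorem such a character extends to an element of $X$. Admissibility is preserved by pointwise limits and by conjugation. Let $R\cong k^4$ be the group of unitriangular matrices whose off-diagonal entries lie in the first row. Let $U$ be the Heisenberg group of those whose off-diagonal entries lie in the first row or last column.

The characters of the closure of the image of $\ell^1(R)$ in $\ell^1(H)/I$ are admissible. Suppose that only the trivial one occurred. Then each element of $R$ would have a doubly power-bounded image with spectrum $\{1\}$, and this image would be $1$ by Gelfand's theorem. By simplicity all of $H$ would map to $1$, contrary to the choice of $X$.

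So $R$ has a non-trivial admissible character. After a permutation of coordinates, it is non-trivial on the $(1,2)$ entry. Conjugate by ${\rm diag}(1,1,s,s,s)$, and let $s\ne0$ tend to $0$ in the Bohr topology of the additive group $k$. This shows that $\psi_0(r)=\chi(r_{12})$ is admissible for some non-trivial character $\chi$ of $k$.

Extending $\psi_0$ and averaging, we see that
$$X_0=\{\phi\in X:\phi(rg)=\psi_0(r)\phi(g)\text{ for }r\in R,\ g\in H\}$$
is non-zero. Left translations by $U$ preserve $X_0$, and they commute there because $[U,U]\subseteq\ker\psi_0$. An element $f\in\ell^1(U)$ acts on $X_0$ with norm at most $\Vert f+I\Vert$. A character of the Banach algebra generated by these operators therefore gives an admissible character of $U$ extending $\psi_0$. Conjugating by ${\rm diag}(1,1,1,1,s)$ and letting $s\to0$ as before, we find that $\psi(u)=\chi(u_{12})$ is admissible on $U$. Extending it and averaging on both sides gives $\phi\in X$ with
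$$\phi(1)=1,\qquad\phi(ugu')=\psi(uu')\phi(g)\quad(u,u'\in U).$$

Let $M$ be the block-diagonal subgroup of $H$ of type $(1,3,1)$. Let $w$ be minus the permutation matrix exchanging the first and last coordinates. The Bruhat cell $UwMU$ is Zariski open, and is isomorphic to $U\times M\times U$. The matrix $t_s={\rm diag}(s,1,1,1,s)$ commutes with $w$ and $M$. So for $g=uwmu'$,
$$\phi(t_sgt_s^{-1})=\chi(s(u_{12}+u'_{12}))\,\phi(wm).$$
Average over $s$ in the additive group $k$, in which the point $0$ has mean zero. The result lies in $X$, equals $1$ at the identity, and vanishes on the non-empty open set where $u_{12}+u'_{12}\ne0$.

We may therefore choose a non-zero $\phi\in X$ whose support has Zariski closure $Z\ne H$ of least dimension. Translating and scaling, assume that $\phi(1)=1$. Since $H$ is irreducible, some ultrafilter ${\cal U}$ on $H$ contains every non-empty Zariski open set.

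Suppose that $\lim_{x\to{\cal U}}\phi(xg_0x^{-1})\ne0$ for some $g_0\ne1$, with conjugacy class $C$. Then
$$\phi'(g)=\lim_{x\to{\cal U}}\phi(xg_0x^{-1}g)$$
is a non-zero element of $X$. If $\phi'(g)\ne0$, the closed set $\{x:xg_0x^{-1}g\in Z\}$ belongs to ${\cal U}$, and so is all of $H$. Thus $C\,{\rm supp}\,\phi'\subseteq Z$.

By minimality, the closure of ${\rm supp}\,\phi'$ has an irreducible component $Z'$ with $\dim Z'\ge\dim Z$. The closure of $CZ'$ is irreducible and lies in $Z$, so it equals $cZ'$ for every $c\in C$. Hence $Z'$ is invariant under left multiplication by $C^{-1}C$. This set generates $H$, by simplicity, which contradicts $Z\ne H$.

It follows that the conjugates of $\phi$ converge along ${\cal U}$ to $\delta_1$. So $\delta_1\in X$, and $X=\ell^\infty(H)$. Q.E.D.

Identify $V$ with its dual by $\langle x,\xi\rangle=\sum_{i<j}x_{ij}\xi_{ij}$. The $S$-orbits are the sets of matrices of rank $0$, $2$ and $4$. Let $O$ be the orbit of rank $2$. Let ${\cal D}_r$ be the space of sums $\sum_{|\beta|\le r}\partial^\beta\mu_\beta$, where the $\mu_\beta$ are smooth compactly supported densities on $O$, and put ${\cal D}_{-1}=0$. For $Y\subseteq L^\infty(V)$, let $\widehat Y$ be the corresponding space of pseudomeasures.

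Finite chains of invariant ideals attached to an orbit were found for spheres by Varopoulos [22], and were studied for more general orbits by Kirsch and Müller [13]. The next lemma is of the same kind.

**Lemma 5.2** *There are exactly six weak$^*$-closed subspaces of $L^\infty(V)$ invariant under translations and under $S$. They are*
$$0\subset{\bf C}1\subset Y_0\subset Y_1\subset Y_2\subset L^\infty(V),$$
*where $\widehat Y_r$ is the weak$^*$-closed span of $\delta_0$ and ${\cal D}_r$.*

**Proof.** Let $Y$ be such a subspace, different from $0$ and $L^\infty(V)$. Its spectrum is non-empty, closed, invariant and proper, so it contains $0$ and lies in $O\cup\{0\}$. In particular $\delta_0\in\widehat Y$. A function $f\in A(V)$ with $f(0)=0$ is a norm limit of functions $uf$ with $u\in C_c^\infty(V\setminus\{0\})$. Hence $\widehat Y$ is the weak$^*$-closed span of $\delta_0$ and of its elements $T$ with compact support in $O$.

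Such a $T$ is a finite sum of derivatives of compactly supported measures on $O$, by the local structure of distributions supported on a submanifold [12; Theorem 2.3.5]. The orbit maps $S\to O$ are submersions. Therefore $\int_S\eta(g)\,gT\,dg$ lies in $\widehat Y\cap\bigcup_r{\cal D}_r$ for $\eta\in C_c^\infty(S)$, and these integrals approximate $T$ weak$^*$. So $\widehat Y$ is the weak$^*$-closed span of $\delta_0$ and $\widehat Y\cap\bigcup_r{\cal D}_r$.

We claim that if $\widehat Y$ meets ${\cal D}_r\setminus{\cal D}_{r-1}$ then it contains ${\cal D}_r$. The quotient ${\cal D}_r/{\cal D}_{r-1}$ is the space of compactly supported smooth sections of the $r$th symmetric power of the complexified normal bundle of $O$, tensored with densities. The stabilizer of $e_1\wedge e_2$ contains $SL_3({\bf R})$, which acts on the normal space as on $\bigwedge^2{\bf R}^3$. The symmetric powers of this representation are irreducible.

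The image of $\widehat Y\cap{\cal D}_r$ in the quotient is a non-zero $S$-invariant $C_c^\infty(O)$-submodule. It therefore spans every fibre, and a partition of unity shows that it is the whole quotient. If $r\ge1$, multiplication by a suitable smooth function vanishing on $O$ shows that $\widehat Y$ also meets ${\cal D}_{r-1}\setminus{\cal D}_{r-2}$. The claim follows by induction.

It remains to decide which ${\cal D}_r$ consist of pseudomeasures. The polynomial
$$q=\xi_{12}\xi_{34}-\xi_{13}\xi_{24}+\xi_{14}\xi_{23}$$
vanishes on $O$. Near $e_1\wedge e_2$, the entries $\xi_{12}$ and $\xi_{1j},\xi_{2j}$ $(j=3,4,5)$ are coordinates on $O$, and $\xi_{34}=(\xi_{13}\xi_{24}-\xi_{14}\xi_{23})/\xi_{12}$. Let $\mu\ge0$ be a smooth density with small support, positive at $e_1\wedge e_2$. Stationary phase in the four variables of the numerator gives $\int e^{is\xi_{34}}d\mu\sim cs^{-2}$ with $c>0$. So $\partial_{34}^3\mu$ is not a pseudomeasure, and by the claim $\widehat Y\cap\bigcup_r{\cal D}_r\subseteq{\cal D}_2$.

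On the other hand, let $\nu$ be the distribution of $u\wedge v$, for independent standard Gaussian vectors $u,v\in{\bf R}^5$. Then
$$\int e^{i\langle x,\xi\rangle}d\nu(\xi)=\det(1+x^Tx)^{-1/2}\le(1+\langle x,x\rangle)^{-1},$$
since the non-zero eigenvalues of $x^Tx$ occur in pairs. Thus $\partial_{12}^2\nu$ is a pseudomeasure supported in $O\cup\{0\}$.

Take $\eta\in C_c^\infty(V)$ non-negative, and positive at $e_3\wedge e_4$. The value of $\partial_{12}^2\nu$ at $q^2\eta$ is $2\int\xi_{34}^2\eta\,d\nu>0$, whereas $\delta_0$ and ${\cal D}_1$ annihilate $q^2\eta$. Applying what has been proved to the space of all pseudomeasures supported in $O\cup\{0\}$, we conclude that this space contains ${\cal D}_2$. So $Y_0,Y_1,Y_2$ are well defined, and they are clearly invariant. They are distinct because $q^{r+1}\eta$ is annihilated by $\widehat Y_r$ but not by ${\cal D}_{r+1}$. Q.E.D.

For $\Phi\in L^\infty(G)$ and $h\in H$, define the component $\Phi_h\in L^\infty(V)$ by $\Phi_h(x)=\Phi(xh)$. For $Y$ as in Lemma 5.2, the space
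$$X_Y=\{\Phi:\Phi_h\in Y\text{ for all }h\}$$
is weak$^*$-closed and bi-invariant. We identify $X_{{\bf C}1}$ with $\ell^\infty(H)$. The next lemma may be compared with de Jeu and Tomiyama's synthesis theorem for $\ell^1$-crossed products by free actions of ${\bf Z}$ [3].

**Lemma 5.3** *A weak$^*$-closed bi-invariant subspace $X$ of $L^\infty(G)$ either lies in $\ell^\infty(H)$ or is of the form $X_Y$.*

**Proof.** Let $Y$ consist of those $\phi\in L^\infty(V)$ whose extension by zero lies in $X$. It is weak$^*$-closed and invariant under translations and under $H$, hence under $S$. Also $X_Y\subseteq X$. We show that every component of every element of $X$ lies in $Y+{\bf C}1$. This suffices, since $1\in Y$ unless $Y=0$.

Suppose not. Among the components $\phi\notin Y+{\bf C}1$, choose one which is invariant under translation by a linear subspace $L$ of greatest dimension. Then $L\ne V$. After a right translation, $\phi=\Phi_1$ with $\Phi\in X$. Averaging left translates over $L$, we may assume that every $\Phi_h$ is $L$-invariant.

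For $h\ne1$, the set of $g\in S$ with $g(1-h)V\subseteq L$ is a proper real-analytic subset, because the action is faithful and irreducible. Since $H$ is countable, some $g\in S$ lies in none of these sets. Take $g_n\in H$ converging to $g$, and let $\Psi\in X$ be a weak$^*$ cluster point of the functions $\Phi(g_n\cdot g_n^{-1})$. The components of the $n$th function are $g_n^{-1}L$-invariant. Hence each $\Psi_h$ is $g^{-1}L$-invariant, and $\Psi_1=\phi\circ g$.

Conjugation by $y\in V$ translates $\Psi_h$ by $(1-h)y$. Averaging over $y$ leaves $\Psi_1$ unchanged and makes $\Psi_h$ invariant under $g^{-1}L+(1-h)V$. For $h\ne1$ this space has larger dimension than $L$, so $\Psi_h\in Y+{\bf C}1$.

For $y\in V$, all components of $\Psi(y\,\cdot)-\Psi$ with $h\ne1$ now lie in $Y$. Since $X_Y\subseteq X$, they may be subtracted, which gives $\Psi_1(y+\cdot)-\Psi_1\in Y$. Averaging over $y$ yields $\Psi_1\in Y+{\bf C}1$. Thus $\phi\in Y+{\bf C}1$, a contradiction. Q.E.D.

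**Theorem 5.4** *Let $G=\bigwedge^2{\bf R}^5\rtimes SL_5(k)$ as above. Then $L^1(G)$ has exactly seven closed ideals, counting $0$ and $L^1(G)$, and they form a chain. The topology $\tau_r$ is Hausdorff on $Id(L^1(G))$, but $L^1(G)$ does not have spectral synthesis and $\tau_\infty$ is not $T_1$.*

**Proof.** By the three lemmas, the annihilators of the closed ideals of $A=L^1(G)$ are
$$0\subset{\bf C}1\subset\ell^\infty(H)\subset X_{Y_0}\subset X_{Y_1}\subset X_{Y_2}\subset L^\infty(G).$$
For $x\in A$ the set $\{I:x\in I\}$ is $\tau_n$-closed. It is $\tau_u$-open because $Id(A)$ is finite. These $\tau_r$-clopen sets separate points, so $\tau_r$ is Hausdorff.

Let $J$ be the ideal with annihilator $X_{Y_1}$. Let $J'$ be the closed span of $J$ and the elements $f*\delta_h$, where $h\in H$ and $\widehat f\in C_c^\infty(V)$ vanishes on $O$. This space is bi-invariant, so it is an ideal. It strictly contains $J$, since ${\cal D}_1$ does not annihilate $q\eta$. The product of two smooth functions vanishing on $O$ vanishes there to second order, so $(J')^2\subseteq J$. Thus $J$ is not semiprime, and spectral synthesis fails.

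Finally, for $0<t\le1$ put
$$\rho_t(x)=\inf\{\Vert x-y+J\Vert+t\Vert y+J\Vert:y\in J'\}.$$
Since $(J')^2\subseteq J$, this is an algebra seminorm. It satisfies $t\Vert x+J\Vert\le\rho_t(x)\le\Vert x+J\Vert$, so its kernel is $J$. As $t\to0$ it converges pointwise to the quotient seminorm of $J'$. Hence $J'$ lies in the $\tau_\infty$-closure of $\{J\}$. Q.E.D.

Thus, for general locally compact groups, condition (i) of Theorem 4.3 implies none of the other five. Whether (ii) and (v) are equivalent for every locally compact group is not decided here.

## References

[1] BECKHOFF, F., Topologies on the space of ideals of a Banach algebra, *Studia Math.*, 115 (1995) 189–205.

[2] CARTER, M.; WHITE, J.T., Non-Wiener groups with a Gelfand pair, preprint, arXiv:2602.20364 (2026).

[3] DE JEU, M.; TOMIYAMA, J., Noncommutative spectral synthesis for the involutive Banach algebra associated with a topological dynamical system, *Banach J. Math. Anal.*, 7 (2013), no. 2, 103–135.

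[4] FEINSTEIN, J.F.; KANIUTH, E.; SOMERSET, D.W.B., Spectral synthesis and topologies on ideal spaces for Banach $^*$-algebras, *J. Funct. Anal.*, 196 (2002) 19–39. Results are numbered here as in arXiv:math/9909173.

[5] FEINSTEIN, J.F.; SOMERSET, D.W.B., A note on ideal spaces of Banach algebras, *Bull. London Math. Soc.*, 30 (1998) 611–617.

[6] FEINSTEIN, J.F.; SOMERSET, D.W.B., Spectral synthesis for Banach algebras, II, *Math. Z.*, 239 (2002) 183–213.

[7] GATESOUPE, M., Caractérisation locale de la sous-algèbre fermée des fonctions radiales de ${\cal F}L^1({\bf R}^n)$, *Ann. Inst. Fourier*, 17 (1967), no. 1, 93–107.

[8] GRAHAM, C.C.; McGEHEE, O.C., *Essays in Commutative Harmonic Analysis*, Springer-Verlag, New York, 1979.

[9] GROMOV, M., Groups of polynomial growth and expanding maps, *Publ. Math. IHÉS*, 53 (1981) 53–73.

[10] HELGASON, S., *Groups and Geometric Analysis*, Academic Press, Orlando, 1984.

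[11] HERZ, C.S., Spectral synthesis for the Cantor set, *Proc. Nat. Acad. Sci. U.S.A.*, 42 (1956) 42–43.

[12] HÖRMANDER, L., *The Analysis of Linear Partial Differential Operators I*, Springer-Verlag, Berlin, 1983.

[13] KIRSCH, W.; MÜLLER, D., On the synthesis problem for orbits of Lie groups in ${\bf R}^n$, *Ark. Mat.*, 18 (1980) 145–155.

[14] LEPTIN, H., Ideal theory in group algebras of locally compact groups, *Invent. Math.*, 31 (1976) 259–278.

[15] LOSERT, V., On the structure of groups with polynomial growth, *Math. Z.*, 195 (1987) 109–117.

[16] MALLIAVIN, P., Impossibilité de la synthèse spectrale sur les groupes abéliens non compacts, *Publ. Math. IHÉS*, 2 (1959) 61–68.

[17] OMLAND, T., Discrete hermitian groups are FC-hypercentral, preprint, arXiv:2610.40226 (2026).

[18] PALMER, T.W., Classes of nonabelian, noncompact, locally compact groups, *Rocky Mountain J. Math.*, 8 (1978) 683–741.

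[19] SCHWARTZ, L., Sur une propriété de synthèse spectrale dans les groupes non compacts, *C. R. Acad. Sci. Paris*, 227 (1948) 424–426.

[20] SOGGE, C.D., *Fourier Integrals in Classical Analysis*, Cambridge University Press, Cambridge, 1993.

[21] SOMERSET, D.W.B., Ideal spaces of Banach algebras, *Proc. London Math. Soc.*, (3) 78 (1999) 369–400.

[22] VAROPOULOS, N.Th., Spectral synthesis on spheres, *Proc. Cambridge Philos. Soc.*, 62 (1966) 379–387.

[23] VAROPOULOS, N.Th., Tensor algebras and harmonic analysis, *Acta Math.*, 119 (1967) 51–112.
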